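\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\cb}[1]{\mathsf{#1}}
\newcommand{\B}{\cb{B}}
\newcommand{\M}{\cb{M}}
\newcommand{\K}{\cb{K}}
\newcommand{\I}{\cb{I}}
\newcommand{\U}{\cb{U}}
\newcommand{\HH}{\cb{H}}
\newcommand{\be}{=_{\beta\eta}}
\newcommand{\hd}{\to_h}
\newcommand{\hds}{\to_h^*}
\newcommand{\tr}[1]{[\![#1]\!]}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\Abs}{\mathcal{A}}

\title{Smullyan's Fixed-Point Problem in the Extensional $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
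\maketitle

\begin{abstract}
We prove that no applicative combination $Y$ of $\B=\lambda xyz.\,x(yz)$,
$\M=\lambda x.\,xx$ and $\I=\lambda x.\,x$ satisfies $Yx \be x(Yx)$.
This answers the $\lambda$-calculus form of a question of Smullyan from 1985.
Imamura recently settled the form for weak equality and left this one open.
The result remains true when $\K$ and all one-argument combinators are added.
The proof characterizes $\beta\eta$-conversion by the relation
\[
  {\rhd} \;:=\; \mu R.\;{\hds}\circ\overline{R},
\]
where $\hd$ is head reduction of combinators and $\overline{R}$ lifts $R$
through application and abstraction. With $\nu$ in place of $\mu$, the
fixed-point equation has a solution. We show that no solution has a finite
proof tree.
\end{abstract}

\section{Introduction}

We show that composition and self-application do not suffice to build a
fixed-point combinator, even up to $\beta\eta$-conversion and even in the
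presence of erasure. The combinators in question have the rules
\[
  \B\,a\,b\,c \to a\,(b\,c), \qquad \M\,a \to a\,a, \qquad
  \I\,a\to a, \qquad \K\,a\,b\to a .
\]
Every $x$ has the fixed point $\M(\B\,x\,\M)$. Smullyan~\cite{smullyan} asked
whether a fixed point can be obtained uniformly, that is, whether some
combination $Y$ of $\B$ and $\M$ satisfies $Yx = x(Yx)$. This is Problem~4 of
the TLCA list~\cite{tlca}.

The question depends on the equality used. For weak equality, which is
generated by the rules above, Imamura~\cite{imamura} has shown that the answer
is negative. Reading the combinators as $\lambda$-terms gives many more
equations. For instance, $\B\,\I\,\I$ becomes equal to $\I$, and composition
becomes associative. Whether these equations make a fixed-point combinator
available from $\B$, $\M$ and $\I$ is Problem~5.1 of~\cite{imamura}.

Call a combinator $\U$ \emph{unary} if its rule is $\U\,v\to\rho(v)$, where
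$\rho(v)$ is built from $v$ by application. Examples are $\I$, $\M$ and
$\lambda v.\,v(vv)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be an applicative combination of $\B$, $\K$, unary combinators and
variables other than $x$. Then $Yx \neq_{\beta\eta} x^r(Yx)$ for all $r\geq1$.
\end{theorem}

Our fixed-point notation follows the framework of Endrullis, Hansen, Hendriks, Polonsky
and Silva~\cite{ehhps}. They define reduction relations as fixed points of
operators that alternate finitely many root steps with a lifting to subterms.
Different notions of reduction then correspond to different well-foundedness
conditions on the same proof trees. We use rules of a similar shape to relate a combinatory
term $t$ to a $\lambda$-term $Z$:
\begin{equation}\label{eq:rules}
  \frac{t \hds z}{t\rhd z}
  \qquad\quad
  \frac{t\hds p\,q \quad p\rhd Z_1 \quad q\rhd Z_2}{t\rhd Z_1Z_2}
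  \qquad\quad
  \frac{t\hds u \quad u\,w\rhd Z}{t\rhd\lambda w.Z}
\end{equation}
Here $\hd$ is head reduction, $z$ is a variable, and $w$ is a fresh variable.
Two terms are $\beta\eta$-convertible exactly if finite proof trees relate them
to a common $Z$. If infinite proof trees and infinite $\lambda$-terms are
admitted, Smullyan's equation has a solution.

\begin{example}\label{ex:loop}
Let $c\equiv\B(\B\M)\B$ and $Y_0\equiv\B\,\M\,c$, and put $P_0\equiv c\,x$ and
$P_{n+1}\equiv\B\,x\,P_n$. Then
\[
  Y_0\,x\hds P_0P_0, \qquad
  P_0P_n\hds x\,(P_nP_{n+1}), \qquad
  P_{m+1}P_n\hd x\,(P_mP_n).
\]
So infinite proof trees relate both $Y_0x$ and $x(Y_0x)$ to $x(x(x\cdots))$.
In particular, $Y_0$ has the B\"ohm tree of a fixed-point combinator, and
Theorem~\ref{thm:main} cannot be proved by comparing B\"ohm trees.
\end{example}

The example also suggests where the obstacle lies. Whenever the last argument
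$P_n$ is duplicated, it acquires another wrapper $\B\,x$. We have to show that
no conversion can remove such wrappers.

To this end we first eliminate closed subterms. We then define a relation
$t\sqsupset t'$, which says roughly that $t'$ is reached from $t$ by head steps
and at least one passage to a last argument. The key property is that, for
applications whose arguments are relevant,
\[
  p\,q\sqsupset p'q'
  \quad\Longrightarrow\quad
  p\sqsupset p' \;\text{ or }\; q\sqsupset q' \;\text{ or }\; q'\sqsupset q .
\]
Given $t\sqsupset t'$ and proof trees relating $t$ and $t'$ to the same $Z$,
this property lets us ascend through both trees forever. Hence the trees are
not finite.

\paragraph*{Related Work}
McCune and Wos~\cite{mccunewos} and Statman~\cite{statman} excluded
combinations of $\B$ and $\M$ for which $Yx$ \emph{reduces} to $x(Yx)$.
The closest work is that of Imamura~\cite{imamura}; see also~\cite{imamura2}.
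It proves that no $x$-free term $Y$ over $\B$, $\M$, $\I$ makes $Yx$ weakly
equal to $x^r(Yx)$ for any $r\geq 1$. The proof uses a trace invariant which,
as noted there, is not compatible with $\beta$-conversion. That paper also
records a 2011 attempt by Statman at the $\beta\eta$ question. Weak equality
implies $\beta\eta$-equality, so Theorem~\ref{thm:main} contains these results.
Our proof does not use them.

Some of our tools are known. The combination of head steps and lifting
in~\eqref{eq:rules} is familiar from inductive proofs of
standardization~\cite{plotkin}, and was used coinductively for the
$\lambda$-calculus in~\cite{ep}. Minari~\cite{minari} gave transitivity-free
calculi for extensional combinatory logic. Theorem~\ref{thm:equiv} is a result
of the same kind, which we prove in the form we need. The combinators
$\B(\B(\cdots\HH))$ of Section~\ref{sec:towers}, and the distribution of $\B$
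over composition, go back to Curry~\cite{curryfeys}. Our contribution is the
reduction to towers and their analysis in
Sections~\ref{sec:towers}--\ref{sec:descent}.

\paragraph*{Outline}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:fix} defines $\rhd$
and shows that it captures $\beta\eta$-conversion. Section~\ref{sec:towers}
eliminates closed subterms, and Section~\ref{sec:absorb} deals with erasure.
Section~\ref{sec:descent} introduces $\sqsupset$ and proves
Theorem~\ref{thm:main}. As an application, Section~\ref{sec:bases} determines
which of the familiar combinators yield a fixed-point combinator together with
$\B$ and $\M$. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries on Combinators}\label{sec:prelims}

For the $\lambda$-calculus we refer to~\cite{barendregt}. We write $\equiv$ for
syntactic identity, up to renaming of bound variables. We use two classical
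results.
\begin{enumerate}
\item \emph{Church--Rosser theorem.} If $N\be N'$, then $N$ and $N'$ have a
  common $\beta\eta$-reduct \cite[Section~3.3]{barendregt}.
\item \emph{Postponement of $\eta$.} If $N\to_{\beta\eta}^*N'$, then
  $N\to_\beta^*N''\to_\eta^*N'$ for some $N''$ \cite[Section~15.1]{barendregt}.
\end{enumerate}
An \emph{$\eta$-expansion} replaces a subterm $N$ by $\lambda w.\,Nw$, with $w$
fresh.

We fix a variable $x$. All other variables are called \emph{auxiliary}, and
$v,w$ always denote auxiliary variables.

\begin{definition}
An \emph{applicative system} is a set of constants, each with an arity
$a\geq0$ and one rule
\[
  c\,v_1\cdots v_a\to\rho_c(v_1,\dots,v_a).
\]
\emph{Terms} are built from variables and constants by application. The
variables $v_i$ are distinct, and $\rho_c$ is a term whose variables are among
$x,v_1,\dots,v_a$. We require the relation `$c'$ occurs in $\rho_c$' on
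constants to be well-founded. A \emph{head step} is a step
\[
  c\,t_1\cdots t_m \;\hd\; \rho_c(t_1,\dots,t_a)\,t_{a+1}\cdots t_m
  \qquad(m\geq a).
\]
\end{definition}

The \emph{head} of a term is its leftmost symbol. Head steps are deterministic.
They are preserved by appending arguments and by substituting terms for
auxiliary variables.

The $\lambda$-term $\tr{t}$ is defined by $\tr{z}\equiv z$ for variables $z$,
by $\tr{p\,q}\equiv\tr{p}\,\tr{q}$, and by
$\tr{c}\equiv\lambda v_1\cdots v_a.\tr{\rho_c}$. We write $s\be t$ for
$\tr{s}\be\tr{t}$. Clearly $s\hd t$ implies $s\be t$.

We write $\mathcal{B}$ for the applicative system consisting of $\B$, $\K$ and
all unary combinators.

\begin{definition}
A term $p$ is \emph{absorbing} if $p\,w\be p\,w'$ for distinct auxiliary
variables $w,w'$ not occurring in $p$.
\end{definition}

This property is invariant under $\be$. It implies $p\,q\be p\,q'$ for all
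terms $q,q'$.

\section{A Fixed-Point Definition of Conversion}\label{sec:fix}

In this section we work in an arbitrary applicative system.

\subsection{Derivation Rules}

\begin{definition}
Let $R$ be a relation between terms and $\lambda$-terms. Its \emph{lifting} is
\begin{align*}
  \overline{R} \;:=\;{}& \{(z,z)\mid z\text{ a variable}\}
     \;\cup\;\{(p\,q,\,Z_1Z_2)\mid p\mathrel{R}Z_1,\ q\mathrel{R}Z_2\}\\
     &\cup\;\{(u,\,\lambda w.Z)\mid u\,w\mathrel{R}Z,\ w\text{ not in }u\}.
\end{align*}
We define ${\rhd}:=\mu R.\;{\hds}\circ\overline{R}$, where $\mu$ denotes the
least fixed point and $\circ$ is composition from left to right.
\end{definition}

Thus $t\rhd Z$ holds if and only if it has a finite proof tree using the
rules~\eqref{eq:rules}. The shape of $Z$ determines the last rule. The relation
is invariant under permutations of the auxiliary variables, so the variable $w$
in the third rule can be chosen outside any given finite set. Moreover,
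$t\hds u\rhd Z$ implies $t\rhd Z$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $t\rhd Z$, then $\tr{t}\be Z$, and every auxiliary variable free in
  $Z$ occurs in $t$.
\item $t\rhd\tr{t}$.
\item If $t\rhd Z$ and $s\rhd Z'$, then $t[w:=s]\rhd Z[w:=Z']$.
\item If $t\rhd Z$, and $Z'$ arises from $Z$ by a $\beta$-step or an
  $\eta$-expansion, then $t\rhd Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows by induction on $Z$.

For (ii), use well-founded induction on constants and structural induction on
terms. Variables and applications are immediate. For a constant we have
$c\,v_1\cdots v_a\hd\rho_c\rhd\tr{\rho_c}$, and we apply the third rule $a$
times.

For (iii), use induction on $Z$, choosing bound variables fresh. If
$Z\equiv w$, then $t\hds w$, so $t[w:=s]\hds s\rhd Z'$. In all other cases we
apply the same rule to the substituted premises.

For (iv), induction on $Z$ reduces the claim to steps at the root. For an
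$\eta$-expansion, $t\rhd Z$ gives $t\,w\rhd Z\,w$, and hence
$t\rhd\lambda w.\,Zw$. For a $\beta$-step, let $Z\equiv(\lambda w.Z_0)Z_1$.
Then
\[
  t\hds p\,q,\qquad p\hds u,\qquad u\,w\rhd Z_0,\qquad q\rhd Z_1,
\]
with $w$ not in $u$. By (iii) we obtain $t\hds u\,q\rhd Z_0[w:=Z_1]$.
\end{proof}

\subsection{Equivalence with the Standard Definition}

\begin{theorem}\label{thm:equiv}
We have $s\be t$ if and only if $s\rhd Z$ and $t\rhd Z$ for some
$\lambda$-term $Z$.
\end{theorem}

\begin{proof}
The `if' direction is Lemma~\ref{lem:basic}(i). Conversely, the Church--Rosser
theorem and postponement of $\eta$ give
\[
  \tr{s}\to_\beta^*N_1\to_\eta^*N
  \qquad\text{and}\qquad
  \tr{t}\to_\beta^*N_2\to_\eta^*N .
\]
Two $\eta$-expansions at the same position have the same result. Two at
different positions are joined by performing the other expansion once on each
side. Hence $\eta$-expansion is confluent, and $N_1$ and $N_2$ expand to a
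common term $Z$. Now apply Lemma~\ref{lem:basic}(ii) and~(iv).
\end{proof}

\begin{corollary}\label{cor:head}
If $t\be s$ and $s$ has head $x$, then there are distinct fresh variables
$\vec w$ such that $t\,\vec w$ head reduces to a term with head $x$.
\end{corollary}

\begin{proof}
Take $Z$ with $t\rhd Z$ and $s\rhd Z$, and use induction on $Z$. Note that $s$
has no head step. If $Z$ is a variable, then $Z\equiv x$ and $t\hds x$.

If $Z\equiv\lambda w.Z_0$, then $t\hds u$ with $u\,w\rhd Z_0$, and
$s\,w\rhd Z_0$. The induction hypothesis for $u\,w$ gives the claim.

If $Z\equiv Z_1Z_2$, then $t\hds p\,q$ and $s\equiv s_1s_2$, with $p\rhd Z_1$
and $s_1\rhd Z_1$. By induction, some $p\,w_1\cdots w_k$ reaches head $x$, and
we may assume $k\geq1$. Substitute $q$ for $w_1$.
\end{proof}

\section{From Combinators to Towers}\label{sec:towers}

Closed terms of $\mathcal{B}$ do satisfy recursive equations, as
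$\M(\B\,c\,\M)$ is a fixed point of $c$. We show that a fixed-point combinator
cannot profit from this: it would be convertible to a finite composition of
very simple operators.

\begin{definition}
For a constant $\HH$ of $\mathcal{B}$, put $\HH_0\equiv\HH$ and
$\HH_{n+1}\equiv\B\,\HH_n$. The terms $\HH_n$ are called \emph{letters}.
A closed term $c$ is a \emph{word} if
$c\,z\be\ell_1(\cdots(\ell_k\,z)\cdots)$ for a variable $z$ and letters
$\ell_1,\dots,\ell_k$, where $k\geq0$.
\end{definition}

Induction on $n$ gives
\begin{equation}\label{eq:letter}
  \HH_n\,z\,v_1\cdots v_n\be\HH\,(z\,v_1\cdots v_n).
\end{equation}
If $a$ and $b$ are words, then so is $\B\,a\,b$, by concatenation. The term
$\B\,a$ is a word as well. Indeed, if $a$ has the letters
$\ell_1,\dots,\ell_k$, then
\[
  \B\,a\,z\,w \;\be\; \ell_1(\cdots(\ell_k\,(z\,w))\cdots)
  \;\be\; \B\ell_1(\cdots(\B\ell_k\,z)\cdots)\,w .
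\]

\begin{lemma}\label{lem:word}
Let $c$ be a closed term of $\mathcal{B}$, and let $z,\vec w$ be distinct
variables. Suppose that $c\,z\,\vec w$ head reduces to a term whose head is a
variable. Then $c$ is absorbing, or that variable is $z$ and $c$ is a word.
\end{lemma}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] If a substitution instance of $t$ reaches a variable head in $k$
  head steps, then $t$ reaches a variable head in at most $k$ head steps.
\end{itemize}
This holds because the instance copies every head step of $t$. If $t$ stopped
at a constant with too few arguments, the instance would stop there too.

We proceed by induction on the length of the head reduction. If $c\hd c'$,
apply the induction hypothesis to $c'$. Otherwise $c$ has one of four forms.

If $c$ is a constant, then it is a letter, and the first step brings $z$ to the
head.

If $c\equiv\K\,a$, then $c$ is absorbing.

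If $c\equiv\B\,a$, the first step gives $a\,(z\,w_1)\,w_2\cdots w_m$. By $(*)$
the induction hypothesis applies to $a\,v\,w_2\cdots w_m$, with $v$ fresh. If
$a$ is absorbing, then so is $c$. Otherwise $a$ is a word and the head reached
is $v$. Then $c$ is a word and the original reduction reaches head $z$.

If $c\equiv\B\,a\,b$, the first step gives $a\,(b\,z)\,\vec w$. By $(*)$ the
induction hypothesis applies to $a\,v\,\vec w$. If $a$ is absorbing, then so is
$c$. Otherwise $a$ is a word and the head reached is $v$. So, after its first
step, the original reduction passes through a term $b\,z\,s_1\cdots s_j$. By
$(*)$ the induction hypothesis applies to $b\,z\,v_1\cdots v_j$. If $b$ is
absorbing, then so is $c$. Otherwise $b$ is a word and the head reached is $z$,
and then $c$ is a word.
\end{proof}

We now turn every word applied to $x$ into a single symbol.

\begin{definition}
\emph{Towers} are given by the grammar $y::=x\mid\tw{\HH_n\,y}$, where $\HH_n$
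is a letter. The applicative system $\mathcal{T}$ has the towers other than $x$
as its constants, with the rules
\begin{align*}
  \tw{\B_n\,y}\,v_1\cdots v_n\,v\,v' &\;\to\; y\,v_1\cdots v_n\,(v\,v'),\\
  \tw{\K_n\,y}\,v_1\cdots v_n\,v &\;\to\; y\,v_1\cdots v_n,\\
  \tw{\U_n\,y}\,v_1\cdots v_n &\;\to\; \rho_\U(y\,v_1\cdots v_n)
    \qquad\text{for unary }\U .
\end{align*}
\end{definition}

By~\eqref{eq:letter} we have $\tr{\tw{\HH_n\,y}}\be\tr{\HH_n}\,\tr{y}$.

\begin{corollary}\label{cor:tower}
Let $Y$ be a closed term of $\mathcal{B}$ with $Yx\be x^r(Yx)$, where
$r\geq1$. Then there is a tower $y$ with $y\be x^r(y)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:head} and Lemma~\ref{lem:word}, $Y$ is absorbing or a
word. If it were absorbing, then $x^r(Yx)\be Yx\be Yw\be w^r(Yw)$,
contradicting the Church--Rosser theorem. So $Y$ is a word, and
$\tr{Yx}\be\tr{y}$ for some tower $y$.
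\end{proof}

\section{Irrelevant Arguments}\label{sec:absorb}

In this section and the next, all terms belong to $\mathcal{T}$. We want to
disregard two kinds of arguments: those made of the variables introduced by the
abstraction rule, and those that are erased.

\subsection{Passive and Absorbing Terms}

\begin{definition}
A term is \emph{passive} if it is built from auxiliary variables only.
Otherwise it contains a tower, and we call it \emph{active}.
\end{definition}

\begin{lemma}\label{lem:active}
If $t\rhd Z$, then $t$ is active if and only if $x$ is free in $Z$.
\end{lemma}

\begin{proof}
The source and the target of every head step are active. The claim follows by
induction on $Z$.
\end{proof}

\begin{lemma}\label{lem:abs}
The absorbing terms form the least set $\Abs$ closed under the following rules.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item If $p\hd p'$ and $p'\in\Abs$, then $p\in\Abs$.
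\item Let $j<n$, or let $j=n$ and $\HH\equiv\B$. If $y\,t_1\cdots t_j\in\Abs$,
  then $\tw{\HH_n\,y}\,t_1\cdots t_j\in\Abs$.
\item $\tw{\K_n\,y}\,t_1\cdots t_n\in\Abs$.
\item If $y\,t_1\cdots t_n\in\Abs$ or $t_{n+1}\in\Abs$, then
  $\tw{\B_n\,y}\,t_1\cdots t_{n+1}\in\Abs$.
\end{enumerate}
\end{lemma}

\begin{proof}
The absorbing terms are closed under (A1), since $p\be p'$. For the other
rules, apply the conclusion to a fresh $w$ and to enough further variables, and
perform a head step. Every remaining occurrence of $w$ lies inside the argument
of an absorbing term. So the conclusion is absorbing, by extensionality. Hence
all terms in $\Abs$ are absorbing.

For the converse, define inductively when $w$ is \emph{live} in a term. It is
live in $w$. It is live in $p\,q$ if it is live in $p$, or if $p\notin\Abs$ and
it is live in $q$.

Head steps preserve liveness. To see this, let $w$ be live in
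$c\,t_1\cdots t_m$, where $c\equiv\tw{\HH_n\,y}$ has arity $a\leq m$. Then $w$
is live in some $t_i$ with $c\,t_1\cdots t_{i-1}\notin\Abs$.
\begin{itemize}
\item If $i>a$, the head reduct of $c\,t_1\cdots t_{i-1}$ is not in $\Abs$, by
  (A1).
\item If $i\leq n$, then $y\,t_1\cdots t_{i-1}\notin\Abs$ by (A2), and the
  reduct is $y\,t_1\cdots t_i$ applied to zero or more further arguments.
\item If $\HH\equiv\B$ and $i=n+1$, then $y\,t_1\cdots t_n\notin\Abs$ by (A2).
\item If $\HH\equiv\B$ and $i=n+2$, then neither $y\,t_1\cdots t_n$ nor
  $t_{n+1}$ is in $\Abs$, by (A4).
\end{itemize}
In each case $w$ is live in the reduct. The remaining case, $\HH\equiv\K$ and
$i=n+1$, is excluded by (A3).

It follows by induction on $Z$ that, if $t\rhd Z$ and $w$ is live in $t$, then
$w$ is free in $Z$.

Now let $p$ be absorbing. Theorem~\ref{thm:equiv} gives $Z$ with $p\,w\rhd Z$
and $p\,w'\rhd Z$. By Lemma~\ref{lem:basic}(i), $w$ is not free in $Z$. So $w$
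is not live in $p\,w$, and hence $p\in\Abs$.
\end{proof}

A term with a variable head matches the conclusion of no rule, so it is not
absorbing. Every other term matches exactly one rule. Therefore the
implications in (A1), (A2) and (A4) are equivalences.

\begin{lemma}\label{lem:mono}
If $p$ is absorbing, and $p'$ is obtained by replacing some disjoint
occurrences of passive subterms of $p$ by arbitrary terms, then $p'$ is
absorbing.
\end{lemma}

\begin{proof}
Use induction on the derivation of $p\in\Abs$. The head of $p$ is a constant,
so the replacements take place in its arguments. Thus $p'$ matches the same
rule as $p$. The premise for $p'$, if any, arises from the premise for $p$ by
replacements of the same kind.
\end{proof}

\subsection{Similarity}

\begin{defin}\end{defin}
\begin{definition}
\emph{Similarity} is the least congruence $\cong$ on terms such that
$s\cong s'$ for all passive $s,s'$, and $p\,q\cong p\,q'$ for all absorbing $p$
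and all $q,q'$.
\end{definition}

\begin{lemma}\label{lem:sim}
Let $t\cong t'$.
\begin{enumerate}
\item If $t$ is active, so is $t'$. If $t$ is absorbing, so is $t'$.
\item If $t$ is a tower, then $t'\equiv t$. If $t\equ p\,q$ is active, then
  $t'\equiv p'q'$ with $p\cong p'$; moreover $q\cong q'$, unless $p$ is
  absorbing.
\item If $t\hd u$, then $t'\hd u'$ for some $u'\cong u$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat a single replacement, either of a passive subterm by a
passive term, or of the argument of an absorbing subterm.

(i) Both kinds preserve activity, since absorbing terms are active. The first
kind preserves absorption by Lemma~\ref{lem:mono}, and the second because
$t\be t'$.

(ii) No replacement applies to a tower. In an active term $p\,q$, the
replacement is one in $p$, or one in $q$, or it replaces $q$ as the argument of
an absorbing $p$.

(iii) Let $t\equiv c\,t_1\cdots t_m$, where $c\equiv\tw{\HH_n\,y}$ has arity
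$a\leq m$. If some $t_i$ is replaced by a similar term, the claim holds because
$\cong$ is a congruence. Otherwise some $t_i$ is replaced and
$c\,t_1\cdots t_{i-1}$ is absorbing. We use the converses of (A1), (A2) and
(A4).
\begin{itemize}
\item If $i>a$, the head reduct of $c\,t_1\cdots t_{i-1}$ is absorbing.
\item If $i\leq n$, then $y\,t_1\cdots t_{i-1}$ is absorbing.
\item If $\HH\equiv\B$ and $i=n+1$, then $y\,t_1\cdots t_n$ is absorbing.
\item If $\HH\equiv\B$ and $i=n+2$, then $y\,t_1\cdots t_n$ or $t_{n+1}$ is
  absorbing.
\item If $\HH\equiv\K$ and $i=n+1$, then $t_i$ is erased.
\end{itemize}
So every copy of $t_i$ in $u$ lies within the argument of an absorbing subterm,
and $u\cong u'$.
\end{proof}

\begin{definition}
An active application $p\,q$ is \emph{idle} if $q$ is passive or $p$ is
absorbing. Otherwise it is \emph{proper}. The \emph{core} $|t|$ of an active
term $t$ is defined by $|p\,q|\equiv|p|$ if $p\,q$ is idle, and $|t|\equiv t$
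in all other cases. On active terms we define
\begin{align*}
  t\sim t' &\quad\text{if}\quad |t|\cong|t'|,\\
  t\searrow q &\quad\text{if}\quad |t|\equiv p\,q\text{ for some }p .
\end{align*}
\end{definition}

If $p\,q$ is idle, then $p$ is active and $p\,q\sim p$. A core is a tower or a
proper application. So $t\searrow q$ says that $q$ is the last relevant
argument of $t$, and this $q$ is active.

\begin{lemma}\label{lem:core}
Let $t$ and $t'$ be active.
\begin{enumerate}
\item If $t\cong t'$, then $t\sim t'$.
\item If $t\sim t'$ and $t\searrow q$, then $t'\searrow q'$ for some
  $q'\sim q$.
\item If $t\sim t'$, then $t\cong|t'|\,w\cdots w$, with zero or more copies of
  $w$. Consequently, if $t$ has a head step, then the head of $t'$ is a
  constant.
\item If $t\sim t'$, $t\hd u$ and $t'\hd u'$, then $u\sim u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sim}(i) and (ii), similar active applications are both idle
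or both proper. This gives (i) by induction on $t$. Item (ii) follows from (i)
and Lemma~\ref{lem:sim}(ii).

For (iii), every argument removed in passing from $t$ to $|t|$ can be replaced
by $w$, up to similarity. The consequence follows from
Lemma~\ref{lem:sim}(iii).

For (iv), both $t$ and $t'$ are similar to terms of the form
$|t|\,w\cdots w$. By Lemma~\ref{lem:sim}(iii), these two terms have head
reducts similar to $u$ and $u'$, respectively. The two reducts differ only in
the number of final arguments $w$. So $u\sim u'$ by~(i).
\end{proof}

\section{Descent Excludes Conversion}\label{sec:descent}

\subsection{The Descent Relation}

\begin{definition}
On active terms we define
\begin{align*}
  {\geq} &\;:=\; ({\sim}\cup{\searrow})^*, &
  {>} &\;:=\; {\geq}\circ{\searrow}\circ{\geq},\\
  {\sqsupseteq} &\;:=\; ({\sim}\cup{\searrow}\cup{\hd})^*, &
  {\sqsupset} &\;:=\; {\sqsupseteq}\circ{\searrow}\circ{\sqsupseteq}.
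\end{align*}
We call the steps $\sim$, $\searrow$ and $\hd$ \emph{moves}.
\end{definition}

Note that $t\geq t'$ holds if and only if $t\sim t'$ or $t>t'$. Despite the
notation, we do not assume that $\sqsupset$ is irreflexive.

The next lemma describes the effect of a head step on the last relevant
argument. That argument survives. The term applied to it afterwards, if active,
descends from the term applied to it before.

\begin{lemma}\label{lem:step}
Let $p\,q$ be proper, $t\sim p\,q$ and $t\hd u$. Then $p$ is active, and there
is a term $p'$ such that $p'q$ is proper and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u\sim p'q$ and $p\sqsupseteq p'$;
\item $u>p'q$, and either $p'$ is passive or $p\sqsupset p'$.
\end{enumerate}
In particular, $u>q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}(iii), we have $p\equiv c\,t_1\cdots t_{m-1}$ for a
constant $c\equiv\tw{\HH_n\,y}$. So $p$ is active, and $q$ is the $m$-th
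argument of $c$. Let $a$ be the arity of $c$. By Lemma~\ref{lem:core}(iv) we
may assume
\[
  t\equiv p\,q\,w\cdots w,
\]
with $a$ copies of $w$. Let $t^\circ\equiv p\,w\,w\cdots w$ be the result of
replacing this occurrence of $q$ by $w$, and let $t^\circ\hd u^\circ$. Since
$p\sim t^\circ$, we have $p\sqsupseteq u^\circ$. Recall that $p$ is not
absorbing.

\smallskip
\emph{Case 1: $m>a$.}
Let $p\hd p'$. Then $p'$ is not absorbing and $u\sim p'q$. So (a) holds.

\smallskip
\emph{Case 2: $\HH\equiv\B$ and $m=n+2$.}
Put $p'\equiv t_{n+1}$. By (A4), neither $y\,t_1\cdots t_n$ nor $p'$ is
absorbing. Hence $p'q$ is proper, and
\[
  u\;\sim\; y\,t_1\cdots t_n\,(p'q)\;\searrow\; p'q .
\]
By the converse of (A2), $c\,t_1\cdots t_n$ is not absorbing. So $p\searrow p'$
if $p'$ is active. Thus (b) holds.

\smallskip
The case $\HH\equiv\K$, $m=n+1$ is excluded by (A3). In all remaining cases put
$p'\equiv y\,t_1\cdots t_{m-1}$. This term is active. It is not absorbing, by
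(A2), so $p'q$ is proper.

\smallskip
\emph{Case 3: $\HH\equiv\B$ or $\HH\equiv\K$, and $m\leq n$.}
Then $u$ is $p'q$ followed by passive arguments, and $u^\circ$ is $p'$ followed
by passive arguments. So (a) holds.

\smallskip
\emph{Case 4: $\HH\equiv\B$ and $m=n+1$.}
Then $u\sim p'(q\,w)$ and $u^\circ\sim p'$. Here $q$ has been replaced by
$q\,w\sim q$. So (a) holds with $q\,w$ in place of $q$; see the convention
following this proof.

\smallskip
\emph{Case 5: $\HH$ is unary and $m\leq n$.}
Let $s\equiv p'\,q\,w\cdots w$, with $n-m$ copies of $w$, and let $s^\circ$
arise from $s$ by replacing the displayed $q$ by $w$. Then
\[
  s\sim p'q,\qquad s^\circ\sim p',\qquad
  u\sim\rho_\HH(s),\qquad u^\circ\sim\rho_\HH(s^\circ).
\]
Consider any term $\rho(v)$ built from $v$ by application, and any active
term $e$. If $\rho\equiv\rho_1\rho_2$, then $\rho(e)\sim\rho_1(e)$ when
$\rho_1(e)$ is absorbing, and $\rho(e)\searrow\rho_2(e)$ otherwise. So
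$\rho(e)\geq e$, by induction on $\rho$. We claim that
\begin{equation}\label{eq:unary}
  \rho(s)\sim s \qquad\text{or}\qquad \rho(s^\circ)>s^\circ .
\end{equation}
This is clear for $\rho\equiv v$. Let $\rho\equiv\rho_1\rho_2$. If
$\rho_1(s^\circ)$ is not absorbing, then
$\rho(s^\circ)\searrow\rho_2(s^\circ)\geq s^\circ$. If it is absorbing, then so
is $\rho_1(s)$, by Lemma~\ref{lem:mono}. Then $\rho(s)\sim\rho_1(s)$ and
$\rho(s^\circ)\sim\rho_1(s^\circ)$, and the induction hypothesis for $\rho_1$
gives~\eqref{eq:unary}.

Now $p\sqsupseteq u^\circ\geq p'$. If $\rho_\HH(s)\sim s$, then (a) holds.
Otherwise $\rho_\HH(s)>s$, and \eqref{eq:unary} gives $p\sqsupset p'$. Then (b)
holds.
\end{proof}

\noindent\emph{Convention.} To accommodate Case~4, the term $p'q$ in the
conclusion of Lemma~\ref{lem:step} is to be read as $p'q'$ for some
$q'\sim q$. The lemma is used only in this form. The consequence $u>q$ follows
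from $u\geq p'q'\searrow q'\sim q$.

\begin{lemma}\label{lem:left}
If $t\sqsupset t'$, $t\hds u$ and $t'\hds u'$, then $u\sqsupset u'$.
\end{lemma}

\begin{proof}
Head steps from $t'$ can be appended to the sequence of moves. So it suffices
to show that $t\sqsupset t'$ and $t\hd u$ imply $u\sqsupset t'$.

In a sequence witnessing $t\sqsupset t'$, consider the first move that is not a
$\sim$-move, and let $s$ be its target. If it is a head step, then $u\sim s$ by
Lemma~\ref{lem:core}(iv), and $s\sqsupset t'$. If it is a $\searrow$-move, then
$u>s$ by Lemma~\ref{lem:step}, and $s\sqsupseteq t'$.
\end{proof}

We come to the key property announced in the introduction.

\begin{lemma}\label{lem:split}
Let $p\,q$ and $p'q'$ be proper, with $p$ and $p'$ both active or both passive.
If $p\,q\sqsupset p'q'$, then $p\sqsupset p'$, or $q\sqsupset q'$, or
$q'\sqsupset q$.
\end{lemma}

\begin{proof}
Fix a sequence of moves from $p\,q$ to $p'q'$ that contains a
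$\searrow$-move.

If $p$ is passive, then no term $t\sim p\,q$ has a head step, by
Lemma~\ref{lem:core}(iii). So the first move other than $\sim$ is a
$\searrow$-move, and its target is $\sim q$. Hence
$q\sqsupseteq p'q'\searrow q'$, and $q\sqsupset q'$.

Now let $p$ and $p'$ be active. We claim that every term $t$ in the sequence
satisfies one of the following conditions. In the first two, $p_1q_1$ denotes
some proper application with $q_1\sim q$.
\begin{enumerate}[label=(\arabic*)]
\item No $\searrow$-move has occurred yet, $t\sim p_1q_1$, and
  $p\sqsupseteq p_1$.
\item $t\geq p_1q_1$, and either $p_1$ is passive or $p\sqsupset p_1$.
\item $q\sqsupseteq t$.
\end{enumerate}
The first term satisfies (1). Each condition is preserved by $\sim$-moves, and
(3) is preserved by all moves. It remains to consider a $\searrow$-move or a
head step from a term $t$ satisfying (1) or~(2).

Suppose that $t\sim p_1q_1$. A $\searrow$-move leads to a term $\sim q$, which
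satisfies~(3). For a head step, Lemma~\ref{lem:step} shows that $p_1$ is
active. Its case (a) preserves whichever of (1) and (2) holds for $t$, and its
case (b) yields~(2).

Otherwise (2) holds with $t>p_1q_1$. By Lemma~\ref{lem:core}(ii) there is a
term $s$ with $t\searrow s\geq p_1q_1$. A $\searrow$-move leads to $s$. A head
step leads to a term $u>s$, by Lemma~\ref{lem:step}. In both cases (2) is
preserved. This proves the claim.

The last term $p'q'$ does not satisfy (1), so three possibilities remain.
\begin{itemize}
\item It satisfies (3). Then $q\sqsupseteq p'q'\searrow q'$, so
  $q\sqsupset q'$.
\item It satisfies (2) with $p'q'>p_1q_1$. Then
  $q'\geq p_1q_1\searrow q_1\sim q$, so $q'\sqsupset q$.
\item It satisfies (2) with $p'q'\sim p_1q_1$. Both terms are proper, so they
  are their own cores. Thus $p'\cong p_1$ by Lemma~\ref{lem:sim}(ii). Hence
  $p_1$ is active, and $p\sqsupset p_1\sim p'$.\qedhere
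\end{itemize}
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:descent}
If $t\sqsupset t'$, then $t\neq_{\beta\eta}t'$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:equiv}, it suffices to prove the following by induction on
$Z$: there are no terms $t\sqsupset t'$ with $t\rhd Z$ and $t'\rhd Z$.

Suppose there are. By Lemma~\ref{lem:left}, we may perform the head steps at
the roots of the two proof trees. So we may assume that $(t,Z)$ and $(t',Z)$
belong to the lifting of $\rhd$.

If $Z$ is a variable, then $t\equiv x$, since $t$ is active. By
Lemma~\ref{lem:core}(ii) and (iii), no term $\sim x$ has a $\searrow$-move or a
head step. This contradicts $t\sqsupset t'$.

If $Z\equiv\lambda w.Z_0$, with $w$ fresh, then $t\,w\rhd Z_0$ and
$t'w\rhd Z_0$. But $t\,w\sim t\sqsupset t'\sim t'w$, contradicting the
induction hypothesis.

Finally, let $Z\equiv Z_1Z_2$. Then $t\equiv p\,q$ and $t'\equiv p'q'$, where
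\[
  p\rhd Z_1,\qquad p'\rhd Z_1,\qquad q\rhd Z_2,\qquad q'\rhd Z_2 .
\]
By Lemma~\ref{lem:active}, $p$ and $p'$ are both active or both passive, and
the same holds for $q$ and $q'$. Since $p\be p'$, one of them is absorbing if
and only if the other is. Hence $t$ and $t'$ are both idle or both proper.

If they are idle, then $p\sim t\sqsupset t'\sim p'$. If they are proper, then
Lemma~\ref{lem:split} gives $p\sqsupset p'$, $q\sqsupset q'$ or
$q'\sqsupset q$. Each of these contradicts the induction hypothesis for $Z_1$
or for $Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Yx\be x^r(Yx)$ with $r\geq1$. Substituting $\I$ for the variables
of $Y$, we may assume that $Y$ is closed. Corollary~\ref{cor:tower} gives a
tower $y$ with $y\be x^r(y)$. The variable $x$ is not absorbing, so
\[
  x^r(y)\searrow x^{r-1}(y)\searrow\cdots\searrow y .
\]
Thus $x^r(y)\sqsupset y$, contradicting Theorem~\ref{thm:descent}.
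\end{proof}

\section{Relating the Bases}\label{sec:bases}

Among the familiar combinators, Theorem~\ref{thm:main} is sharp. Consider
\begin{align*}
  \cb{C}\,a\,b\,c&\to a\,c\,b, & \cb{L}\,a\,b&\to a\,(b\,b), &
  \cb{O}\,a\,b&\to b\,(a\,b),\\
  \cb{S}\,a\,b\,c&\to a\,c\,(b\,c), & \cb{T}\,a\,b&\to b\,a, &
  \cb{W}\,a\,b&\to a\,b\,b .
\end{align*}

\begin{corollary}\label{cor:bases}
Let $\{\B,\M\}\subseteq\mathcal{S}\subseteq
\{\B,\cb{C},\I,\K,\cb{L},\M,\cb{O},\cb{S},\cb{T},\cb{W}\}$.
The following are equivalent.
\begin{enumerate}
\item Some closed term $Y$ over $\mathcal{S}$ makes $Yx$ weakly equal to
  $x(Yx)$.
\item Some closed term $Y$ over $\mathcal{S}$ satisfies $Yx\be x(Yx)$.
\item $\mathcal{S}\not\subseteq\{\B,\I,\K,\M\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:main}.
The remaining implication consists of routine constructions of the kind found
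in~\cite{smullyan}. We write $=$ for weak equality.

Let $D$ be one of $\cb{L}$, $\cb{C}\B\M$, $\B(\cb{T}\M)\B$ and $\B\cb{W}\B$.
Then $D\,x\,v=x(v\,v)$. So $Y\equiv\B\,\M\,D$ satisfies
$Yx=Dx(Dx)=x(Dx(Dx))=x(Yx)$. This covers $\cb{L}$, $\cb{C}$, $\cb{T}$ and
$\cb{W}$.

The term $Y\equiv\M(\B\cb{O}\M)$ satisfies $Y=\cb{O}Y$, and hence $Yx=x(Yx)$.

Finally, $c\equiv\M(\B(\cb{S}\B)\M)$ satisfies $c=\cb{S}\B c$. For
$Y\equiv\cb{S}\,c\,\B$ we obtain
\[
  Yx=c\,x\,(\B x)=\B\,x\,(c\,x)\,(\B x)=x\,(c\,x\,(\B x))=x(Yx).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $\B$, $\K$ and the unary combinators do not generate a
fixed-point combinator in the $\lambda\beta\eta$-calculus, and hence not in the
$\lambda\beta$-calculus either. Smullyan's equation thereby separates the two
fixed points of the operator $R\mapsto{\hds}\circ\overline{R}$:
\begin{enumerate}[label=(\alph*)]
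\item for the greatest fixed point, with infinite $\lambda$-terms admitted, the
  two sides can have a common reduct (Example~\ref{ex:loop});
\item for the least fixed point they cannot (Theorem~\ref{thm:main}).
\end{enumerate}
The proof does not construct an invariant of $\beta\eta$-classes. It uses a
syntactic relation between two terms that can be followed upwards through their
proof trees.

We leave the following questions open.
\begin{enumerate}
\item Which sets of proper combinators yield a fixed-point combinator together
  with $\B$ and~$\M$? Corollary~\ref{cor:bases} treats the familiar ones. See
  also Problem~5.1 of~\cite{imamura2}.
\item Is $\beta\eta$-conversion decidable for the terms of $\mathcal{T}$?
\item Is there a set of proper combinators that has a fixed-point combinator up
  to $\beta\eta$-conversion, but none up to weak equality?
\end{enumerate}

\end{document}
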